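\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,bbm,hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\triv}{\mathbbm{1}}
\newcommand{\down}{\big\downarrow}
\newcommand{\up}{\big\uparrow}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Multiplicities in Sylow permutation characters]{A combinatorial interpretation of the multiplicities in Sylow permutation characters of $\fS_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
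Let $P_n$ be a Sylow $p$-subgroup of the symmetric group $\fS_n$. Giannelli and Law asked for a combinatorial description of the multiplicities of the irreducible constituents of $(\triv_{P_n})\up^{\fS_n}$. For all $p$ and $n$, we show that each multiplicity counts an explicit family of trees decorated with tableaux, whose members can be recognised in polynomial time. Thus these multiplicities lie in $\SP$, uniformly in the prime. We also show that all Sylow branching coefficients of symmetric groups can be computed in quasi-polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $P_n$ be a Sylow $p$-subgroup of $\fS_n$. For a partition $\lambda$ of $n$, with corresponding irreducible character $\chi^\lambda$, set
$$f(\lambda)=\langle\chi^\lambda\down_{P_n},\triv_{P_n}\rangle .$$
Giannelli and Law \cite{GL1} found all the zeros of $f$ when $p$ is odd, and they asked whether the map $f$ itself has a combinatorial description. This question is the subject of the present article.

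We use the customary precise form of such questions (see \cite{Pak}). A function has a \emph{combinatorial interpretation} if it lies in the class $\SP$, that is, if it counts objects of polynomial size which can be recognised in polynomial time. Partitions are given by their Young diagrams, so that polynomial means polynomial in $n$. Littlewood--Richardson coefficients have this property. It is not a formal consequence of non-negativity: the squares of the character values of $\fS_n$ do not have it, unless the polynomial hierarchy collapses \cite{IPP}.

\begin{thmA}
Let $p$ be any prime and let $\lambda$ be a partition of $n$. Then $f(\lambda)$ is the number of admissible forests of shape $\lambda$ (Definition~\ref{def:forest}). These have size $n^{O(1)}$ and can be recognised in time $n^{O(1)}$, with implied constants independent of $p$. In particular, the map $(p,\lambda)\mapsto f(\lambda)$ lies in $\SP$.
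\end{thmA}

The numbers $f(\lambda)$ are instances of the \emph{Sylow branching coefficients} $\langle\chi^\lambda\down_{P_n},\theta\rangle$, where $\theta\in\Irr(P_n)$. Much of the work that followed \cite{GL1} concerns their positivity: see \cite{GL2,GL3} for $p\ge5$ and \cite{LO,V} for $p=2$. Exact values have been found for special shapes, such as hooks and almost hooks \cite{GV,GuL,LO}. The $f(\lambda)$ are also Schur coefficients of iterated plethysms. Whether plethysm coefficients have a combinatorial interpretation is Problem 9 of \cite{St}; they are known to lie in the quantum counting class $\#\mathsf{BQP}$ \cite{CHPPW}.

Let us explain where the difficulty lies. The isomorphism $P_{p^k}\cong P_{p^{k-1}}\wr C_p$ gives a recursion for $f$ with two kinds of terms. Those of the first kind are counted by the Littlewood--Richardson rule. Those of the second kind involve the invariants of a cyclic shift on the $p$-th tensor power of a Schur module. For $p=2$ these are counted by the domino tableaux of Carr\'e and Leclerc \cite{CL}, and that case of Theorem A is an easy consequence of their work. For general $p$, character theory expresses them by a formula containing a sign and a division by $p$, and neither operation is available in $\SP$.

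We do not give a positive rule for the terms of the second kind on their own. We write them as signed counts, and then cancel every negative object against an object of the \emph{first} kind. This is possible because a negative object has a short description, whereas the objects already built for $P_{p^{k-1}}$ can be used to store long binary strings. The principle that a signed count becomes unsigned once a large enough explicit quantity is added to it is standard \cite{FFK}. Our task is to find such a quantity inside $f(\lambda)$ itself, for every $\lambda$.

\medskip

The non-zero values of $f$ are the dimensions of the irreducible representations of the Hecke algebra $\mathcal H=\mathcal H(\fS_n,P_n,\triv_{P_n})$, and this was the motivation for the question in \cite{GL1}. Theorem A and one of the lemmas in its proof give the following.

\begin{corB}
The dimension of each irreducible representation of $\mathcal H$ is the number of admissible forests of the corresponding shape. If $p$ is odd and $n=p^k$ with $k\ge6$, then exactly two of these representations are one-dimensional, and all the others have dimension at least $\lfloor k/2\rfloor\frac{p-1}{2}-1$.
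\end{corB}

This bound has the right order of magnitude, since $f((n-2,2))=k\frac{p-1}2-1$.

Our recursion starts from a determinantal formula, which is valid for all Sylow branching coefficients. Here $\theta$ is specified by its recursive label, recalled in Section~\ref{sec:sylow}.

\begin{thmC}
Let $p$ be any prime, $\theta\in\Irr(P_n)$ and $\lambda\vdash n$, and let $r=\max\{1,n-\lambda_1\}$. Then $\langle\chi^\lambda\down_{P_n},\theta\rangle$ can be computed in time $n^{O(1)}r^{O(\log_p r)}$, with absolute implied constants. In particular, it can be computed in time $n^{O(\log n)}$.
\end{thmC}

By contrast, deciding the positivity of general plethysm coefficients is $\mathsf{NP}$-hard \cite{FI}.

We should be clear about the limits of Theorem A. For odd $p$ our rule is not a tableau rule in the classical style, and it is not intended for hand calculation. The leaves of our trees are labelled by integers, whose range is computed by Theorem C in cases where this takes polynomial time. The constants are very large and have not been optimised: for $n=p^k$ with $k\le1800$, every tree is a single leaf. Finally, the proof uses the fact that very few irreducible characters are missing from $(\triv_{P_n})\up^{\fS_n}$, so it does not settle the following.

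\begin{Question}
Does $\langle\chi^\lambda\down_{P_n},\theta\rangle$ lie in $\SP$ as a function of $p$, $\lambda$ and $\theta$?
\end{Question}

\section{Notation and Preliminaries}

We write $\lg$ for $\log_2$. An injective map is called \emph{efficient} if it can be evaluated, its image can be recognised, and it can be inverted on its image, all in polynomial time. Polynomial bounds never depend on $p$.

\subsection{Partitions}
The \emph{depth} of a partition $\lambda$ is $\delta(\lambda)=|\lambda|-\max\{\lambda_1,\lambda_1'\}$. We call $\lambda$ \emph{proper} if $\delta(\lambda)\ge2$, or equivalently if $\lambda$ contains $(2,2)$ or $(3,1,1)$. For $a\ge1$ we let $w_a(\lambda)$ be the number of nodes $(i,j)$ of $\lambda$ with $i>a$ and $j>a$. Note that $w_a(\lambda)\le\delta(\lambda)$. Adding a node to $\lambda$ increases each of $\delta$ and $w_a$ by $0$ or $1$. The \emph{rank} of $\lambda$ is the number of its diagonal nodes.

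\subsection{Sylow subgroups and symmetric functions}\label{sec:sylow}
Our notation for symmetric functions follows \cite{M}, except that power sums are written $\mathsf p_i$. We say that $\lambda$ is a \emph{constituent} of a Schur positive function $G$ if $\langle G,s_\lambda\rangle>0$. Let $\psi$ be the ring endomorphism with $\psi(\mathsf p_i)=\mathsf p_{pi}$, and put
$$\cC(G)=\tfrac1p\big(G^p+(p-1)\psi(G)\big).$$

For $\theta\in\Irr(P_n)$ let $F_\theta$ be the Frobenius characteristic of $\theta\up^{\fS_n}$, so that $\langle\chi^\lambda\down_{P_n},\theta\rangle=\langle F_\theta,s_\lambda\rangle$. An irreducible character $\theta$ of $P_{p^k}=P_{p^{k-1}}\wr C_p$ is of one of two types (see \cite[Section 2]{GL1} and \cite[Chapter I, Appendices A and B]{M}).
\begin{itemize}
\item It is induced from $\phi_1\times\cdots\times\phi_p$, with the $\phi_i\in\Irr(P_{p^{k-1}})$ not all equal. Then $F_\theta=F_{\phi_1}\cdots F_{\phi_p}$.
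\item It is the canonical extension of $\phi^{\times p}$, multiplied by some $\omega\in\Irr(C_p)$. Then $F_\theta=\cC(F_\phi)$ if $\omega$ is trivial, and $F_\theta=\frac1p(F_\phi^p-\psi(F_\phi))$ otherwise.
\end{itemize}
If $n=\sum a_kp^k$ in base $p$, then $P_n\cong\prod_kP_{p^k}^{\times a_k}$ and $F_\theta$ is the corresponding product. We write $F_k$ for $F_\theta$ when $\theta=\triv_{P_{p^k}}$. Thus $F_0=s_1$ and $F_k=\cC(F_{k-1})$. If $p$ is odd then $P_n$ consists of even permutations, and so $f(\lambda)=f(\lambda')$.

Set $b^\lambda_\mu=\langle\cC(s_\mu),s_\lambda\rangle$. This is the dimension of the fixed space of $C_p$ on a space of dimension $\langle s_\mu^p,s_\lambda\rangle$. In particular $0\le b^\lambda_\mu\le\langle s_\mu^p,s_\lambda\rangle$.

A \emph{Lyndon word} will mean a non-constant word of length $p$, in a totally ordered alphabet, which is lexicographically least among its rotations.

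\begin{lem}\label{lem:rec}
Suppose that $F_{k-1}=\sum_{t\in\mathcal T}s_{\sh(t)}$, where $\mathcal T$ is a totally ordered set and each $\sh(t)$ is a partition. Then for $\lambda\vdash p^k$,
$$f(\lambda)=\sum_{t_1\cdots t_p}\langle s_{\sh(t_1)}\cdots s_{\sh(t_p)},s_\lambda\rangle+\sum_{t\in\mathcal T}b^\lambda_{\sh(t)},$$
where the first sum is over the Lyndon words in the alphabet $\mathcal T$. Consequently, if $\lambda$ is a constituent of $s_{\mu^1}\cdots s_{\mu^p}$ with all $\mu^i\vdash p^{k-1}$, then
\begin{equation}\label{eq:lower}
f(\lambda)\ge\begin{cases}f(\mu^1)\cdots f(\mu^p)&\text{if the $\mu^i$ are not all equal,}\\ \frac1p\big(f(\mu^1)^p-f(\mu^1)\big)&\text{otherwise.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Expand $F_{k-1}^p$ as a sum over words. As $p$ is prime, a non-constant word has $p$ distinct rotations, and exactly one of them is a Lyndon word. The constant words combine with $(p-1)\psi(F_{k-1})$ to give the second sum. For \eqref{eq:lower}, count the rotation classes of non-constant words whose letters have shapes $\mu^1,\dots,\mu^p$.
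\end{proof}

\subsection{The Littlewood--Richardson rule}
Given partitions $\mu^1,\dots,\mu^j$, let $\mu^1*\cdots*\mu^j$ be the skew shape obtained by placing their diagrams corner to corner, from bottom left to top right. The number of its Littlewood--Richardson fillings of type $\lambda$ is $\langle s_{\mu^1}\cdots s_{\mu^j},s_\lambda\rangle$.

\begin{thm}[\cite{KT,BI}]\label{thm:LR}
There is a polynomial time algorithm which, given a skew shape and a partition $\lambda$, decides whether the shape has a Littlewood--Richardson filling of type $\lambda$, and produces one if it does.
\end{thm}

The algorithm of \cite{BI} constructs an integral hive in the sense of \cite{KT}, presented as a flow. Integral hives correspond to fillings by an explicit linear map (see Fulton's appendix to \cite{Bu}). We fix one such algorithm and call its output the \emph{chosen} filling.

For a word $z$ in the positive integers, let $\sh(z)$ be the shape of its Robinson--Schensted insertion tableau. If $z=z^1\cdots z^j$, then $\sh(z)$ is a constituent of $\prod_is_{\sh(z^i)}$, and so it contains each $\sh(z^i)$ (see \cite[Chapters 2 and 5]{F}).

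\begin{lem}\label{lem:word}
Let $G=s_{\mu^1}\cdots s_{\mu^j}$. The following can be done in polynomial time.
\begin{itemize}
\item[(i)] Given a constituent $\lambda$ of $G$, find words $z^i$ with $\sh(z^i)=\mu^i$ and $\sh(z^1\cdots z^j)=\lambda$.
\item[(ii)] Given a constituent $\lambda$ of $Gs_1^a$, find $\nu\vdash a$ such that $\lambda$ is a constituent of $Gs_\nu$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), read the rows of the chosen filling of $\mu^1*\cdots*\mu^j$ from left to right, starting with the bottom row. For (ii), apply (i) to $Gs_1^a$ and let $\nu$ be the shape of the word formed by the last $a$ letters.
\end{proof}

\subsection{A determinantal formula}\label{sec:det}
Let $A_r$ be the quotient of the ring of symmetric functions over $\mathbb Q$ by the ideal generated by all homogeneous elements of degree greater than $r$ and all $\mathsf p_i$ with $i\notin\{1,p,p^2,\dots\}$. It has a basis of monomials in $\mathsf p_1,\mathsf p_p,\mathsf p_{p^2},\dots$, and
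$$\dim A_r\le(r+1)^{1+\log_pr}.$$
The images of $h_1,\dots,h_r$ in $A_r$ are given by Newton's recursion $ih_i=\sum_{j=1}^i\mathsf p_jh_{i-j}$. The image of $s_{\tau/\nu}$, for $|\tau|\le r$, is then a Jacobi--Trudi determinant of size at most $r$. The division-free algorithm of \cite{Be} evaluates it with $r^{O(1)}$ operations in $A_r$, and the rational numbers that occur have $r^{O(1)}$ bits.

\begin{proof}[Proof of Theorem C]
Write $\lambda=(\lambda_1,\tau)$. Expanding the Jacobi--Trudi determinant along its first row gives $s_\lambda=\sum_i(-1)^ih_{\lambda_1+i}\,s_{\tau/(1^i)}$. Hence
$$\langle F_\theta,s_\lambda\rangle=\sum_{i\ge0}(-1)^i\langle\widetilde F_\theta,s_{\tau/(1^i)}\rangle,\qquad\text{where }\ \widetilde G=\sum_{j\ge0}h_j^\perp G.$$
The map $G\mapsto\widetilde G$ is the ring homomorphism sending each $\mathsf p_i$ to $\mathsf p_i+1$, and it commutes with $\psi$. Therefore $\widetilde F_\theta$ is obtained from $\mathsf p_1+1$ by the recursion of Section~\ref{sec:sylow}. In particular it is a polynomial in $\mathsf p_1,\mathsf p_p,\dots$.

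Distinct monomials in the power sums are orthogonal, so the inner products above depend only on the images of their arguments in $A_r$. Moreover $\psi$ induces an endomorphism of $A_r$. The whole calculation can thus be done with $n^{O(1)}$ operations in $A_r$, on rational numbers with $n^{O(1)}$ bits.
\end{proof}

\section{The prime power case}\label{sec:pp}

In this section and the next, $p$ is odd. We fix the notation
$$M=p^{300},\qquad w(\mu)=w_{2M}(\mu).$$
We will define admissible trees and prove the following result, from which Theorem A follows quickly.

\begin{thm}\label{thm:pp}
Let $\lambda\vdash p^k$. Then $f(\lambda)$ is the number of admissible trees of shape $\lambda$. These trees have polynomial size and can be recognised in polynomial time.
\end{thm}

\subsection{Signed necklaces}
A \emph{hook tableau} in the alphabet $1<\dots<D<1'<\dots<D'$ is a filling of a Young diagram which weakly increases along rows and down columns, with no unprimed letter repeated in a column and no primed letter repeated in a row \cite{BR}. By Pieri's rule, $\langle s_\mu,\prod_ih_{a_i}e_{b_i}\rangle$ is the number of hook tableaux of shape $\mu$ with $a_i$ letters $i$ and $b_i$ letters $i'$ for each $i$.

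\begin{defn}
Let $\mu\vdash p^{k-1}$, and let $\lambda$ be a constituent of $s_\mu^p$ with Frobenius coordinates $(\alpha_1,\dots,\alpha_D\mid\beta_1,\dots,\beta_D)$. We let $X(\lambda,\mu)$ be the set of pairs $(\sigma,\xi)$ with the following properties.
\begin{itemize}
\item $\sigma\in\fS_D$, and $\xi$ is a $p$-tuple of hook tableaux of shape $\mu$, taken up to rotation.
\item There are integers $r_i\ge0$ such that $\xi$ contains in total $\alpha_i+1+r_i$ letters $i$ and $\beta_{\sigma(i)}-r_i$ letters $i'$, for all $1\le i\le D$.
\end{itemize}
The \emph{sign} of $(\sigma,\xi)$ is $\operatorname{sgn}(\sigma)(-1)^{r_1+\dots+r_D}$. We write $X^+(\lambda,\mu)$ and $X^-(\lambda,\mu)$ for the sets of pairs of each sign. If $\lambda$ is not a constituent of $s_\mu^p$, all three sets are defined to be empty.
\end{defn}

By Theorem~\ref{thm:LR}, membership of these sets can be tested in polynomial time.

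\begin{lem}\label{lem:signed}
We have $b^\lambda_\mu=|X^+(\lambda,\mu)|-|X^-(\lambda,\mu)|$.
\end{lem}

\begin{proof}
We may assume that $\lambda$ is a constituent of $s_\mu^p$, as otherwise both sides vanish. Let $G(x|y)$ be the image of $G$ under $\mathsf p_j\mapsto\sum_{i\le D}\big(x_i^j+(-1)^{j-1}y_i^j\big)$. The coefficient of $\prod x_i^{a_i}y_i^{b_i}$ in $G(x|y)$ is $\langle G,\prod h_{a_i}e_{b_i}\rangle$. Since $p$ is odd, $\psi(G)(x|y)=G(x^p|y^p)$. By the orbit counting lemma, $\cC(s_\mu)(x|y)$ is therefore the generating function for rotation classes of $p$-tuples of hook tableaux of shape $\mu$. Now take the inner product of $\cC(s_\mu)$ with Giambelli's formula \cite[I.3, Example 9]{M},
\[s_\lambda=\sum_{\sigma\in\fS_D}\operatorname{sgn}(\sigma)\prod_{i=1}^D\Big(\sum_{r\ge0}(-1)^rh_{\alpha_i+1+r}\,e_{\beta_{\sigma(i)}-r}\Big).\qedhere\]
\end{proof}

\begin{exmp}
Let $p=3$, $\mu=(1)$ and $\lambda=(2,1)=(1\mid1)$. The possibilities for $\xi$ are $(1,1,1')$, which is positive, and $(1,1,1)$, which is negative. Hence $b^\lambda_\mu=0$, in agreement with $\cC(s_1)=s_{(3)}+s_{(1^3)}$.
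\end{exmp}

The next proposition is one of the two key steps. It shows that the long rows and columns of $\mu$ add very little to the cost of describing an element of $X(\lambda,\mu)$.

\begin{prop}\label{prop:code}
Let $\lambda\vdash p^k$ and $\mu\vdash p^{k-1}$. There is an efficient injection from $X(\lambda,\mu)$ into the set of binary strings of length $\lfloor24p\,w(\mu)\lg p+48p^3M^2k\rfloor$.
\end{prop}

\begin{proof}
We may assume that $\lambda$ is a constituent of $s_\mu^p$. We first show that
\begin{equation}\label{eq:w}
w_{pa}(\lambda)\le p\,w_a(\mu)\qquad\text{for all }a\ge1.
\end{equation}
By Pieri's rule, a partition $\nu$ satisfies $w_a(\nu)=0$ if and only if it is a constituent of a product of $a$ complete and $a$ elementary symmetric functions. So $\mu$ is a constituent of such a product multiplied by $s_1^{w_a(\mu)}$. Taking $p$-th powers, we see that $\lambda$ is obtained by adding $p\,w_a(\mu)$ nodes to a partition $\nu$ with $w_{pa}(\nu)=0$. This proves \eqref{eq:w}.

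Let $d$ and $D$ be the ranks of $\mu$ and $\lambda$, and let $w=w(\mu)$. Taking $a=d$ in \eqref{eq:w} gives $D\le pd$. Also $d\le2M+\sqrt w$, and so $d^2\le8M^2+2w$.

Let $(\sigma,\xi)\in X(\lambda,\mu)$, and represent $\xi$ by its lexicographically least rotation. Cut each of its $p$ tableaux into $2d$ \emph{lines}: for $i\le d$, the two lines of index $i$ consist of the nodes $(i,j)$ with $j\ge i$, and of the nodes $(j,i)$ with $j>i$. Entries weakly increase along each line. Hence $\xi$ is determined by the $2pd\times2D$ matrix recording how often each letter occurs in each line.

Call a line \emph{long} if its index is at most $2M$. Call the letters $i$ and $i'$ \emph{frequent} if $i\le2pM$ or $\sigma(i)\le2pM$. The lines that are not long contain $pw$ nodes altogether. The letters that are not frequent occur at most
$$\sum_{i>2pM}(\alpha_i+1+\beta_i)=w_{2pM}(\lambda)\le pw$$
times altogether, by \eqref{eq:w}. We record the following three items.
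\begin{itemize}
\item[(a)] The values of $\sigma$, in binary. This takes $D\lceil\lg D\rceil\le2pd^2\lg p$ bits.
\item[(b)] The matrix entries belonging to a long line and a frequent letter. There are at most $4pM\cdot8pM$ of these, and each is less than $p^k$. Using $pk$ bits for each, this takes at most $32p^3M^2k$ bits.
\item[(c)] The remaining entries $a_1,a_2,\dots$. There are at most $4p^2d^2$ of these, and their sum is at most $2pw$. Form the string $1^{a_1}0\,1^{a_2}0\cdots$, followed by infinitely many zeros, and parse it into blocks $0^p$ and $0^j1$ with $0\le j<p$. The first $2pw+4pd^2$ blocks contain all the ones. We record these blocks, using $\lceil\lg(p+1)\rceil\le2\lg p$ bits for each.
\end{itemize}
The total length is at most
$$(4w+10d^2)p\lg p+32p^3M^2k\le24pw\lg p+80pM^2\lg p+32p^3M^2k .$$
Since $80\lg p\le16p^2$, we can pad with zeros to the stated length. Given $\lambda$, $\mu$ and a string, we read off (a), (b) and (c) in turn, and check that they describe an element of $X(\lambda,\mu)$ which is sent to that string. So the injection is efficient.
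\end{proof}

We refer to the string attached to $x\in X(\lambda,\mu)$ as the \emph{code} of $x$.

\subsection{Trees}
We call $\lambda\vdash p^k$ \emph{basic} if $\delta(\lambda)\le k^2M^6$.

\begin{lem}\label{lem:basic}
The value of $f$ on basic partitions can be computed in polynomial time.
\end{lem}

\begin{proof}
Since $f(\lambda)=f(\lambda')$, we may assume that $k\ge1$ and $\lambda_1\ge\lambda_1'$. In Theorem C we then have $\log_pr\le1800+2\log_pk$, and so $r^{\log_pr}=p^{(\log_pr)^2}=p^{O(k)}$.
\end{proof}

\begin{defn}\label{def:tree}
We define the \emph{trees} of shape $\lambda\vdash p^k$, said to have level $k$, by induction on $k$. They are written as binary strings in some fixed way, and ordered lexicographically. If $\lambda$ is basic, the trees of shape $\lambda$ are the \emph{leaves} $(\lambda,i)$ with $1\le i\le f(\lambda)$. Otherwise they are of two types.
\begin{itemize}
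\item A \emph{branched} tree is a triple $(\lambda,t_1\cdots t_p,L)$. Here $t_1\cdots t_p$ is a Lyndon word whose letters are trees of level $k-1$, and $L$ is a Littlewood--Richardson filling of $\sh(t_1)*\cdots*\sh(t_p)$ of type $\lambda$. We call $t_1,\dots,t_p$ its \emph{branches}.
\item A \emph{folded} tree is a triple $(\lambda,t,x)$, where $t$ is a tree of level $k-1$ and $x\in X^+(\lambda,\sh(t))$.
\end{itemize}
\end{defn}

Suppose that $\lambda$ is not basic, that $t_1,\dots,t_p$ are trees of level $k-1$ which are not all equal, and that $\lambda$ is a constituent of $\prod s_{\sh(t_i)}$. We write $[t_1,\dots,t_p]_\lambda$ for the branched tree given by the Lyndon rotation of $t_1\cdots t_p$ and the chosen filling.

\begin{defn}
Every tree has a \emph{colour} in $\mathbb Z/(2p+1)$. A leaf $(\lambda,i)$ with $\lambda$ proper has colour $i$. The colour of a branched tree is the sum of the colours of its branches. All other trees have colour $0$.

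A branched tree is \emph{separated} if its branches of proper shape are pairwise distinct. A tree is \emph{safe} if it is a leaf, or if it is a separated branched tree of non-zero colour whose branches are all safe.
\end{defn}

The second key step says that long strings can be stored in trees of a prescribed shape.

\begin{prop}\label{prop:store}
Let $\mu\vdash p^k$ with $\delta(\mu)>M$. There is an integer
$$c(\mu)\ge\frac{\delta(\mu)}M+72\max\{0,w(\mu)-M\}\lg p,$$
computable in polynomial time, for which the following hold.
\begin{itemize}
\item[(i)] There is an efficient injection $\Phi_\mu$ from $\{0,1\}^{c(\mu)}$ into the set of safe trees of shape $\mu$.
\item[(ii)] If $\mu$ is not basic, there is an efficient injection $\Phi^0_\mu$ from $\{0,1\}^{c(\mu)}$ into the set of separated branched trees of shape $\mu$ and colour $0$ whose branches are all safe.
\end{itemize}
\end{prop}

We prove this in Section~\ref{sec:store}. When $\Phi_\mu$ or $\Phi^0_\mu$ is applied to a shorter string, that string is first padded with zeros.

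\subsection{The cancellation}
Let $\lambda\vdash p^k$ be non-basic. For each tree $t$ of level $k-1$, of shape $\mu$ say, and each $x\in X^-(\lambda,\mu)$, we define a branched tree $\iota(t,x)$ of shape $\lambda$. Put $T=kM^4$.

\smallskip
\emph{Case 1: $\delta(\mu)>T$.} Let $h=(p-1)/2$. Cut the code of $x$ into consecutive strings $y_1,\dots,y_h$, as nearly equal in length as possible. Since $h\ge p/3$, each has length at most $72w(\mu)\lg p+144p^2M^2k+1$. This is at most $c(\mu)-1$, because
$$c(\mu)\ge kM^3+72w(\mu)\lg p-72M\lg p.$$
Let $u_i=\Phi_\mu(0y_i)$, unless this tree equals $t$, in which case let $u_i=\Phi_\mu(1y_i)$. Thus $u_i\ne t$ for all $i$. As $X(\lambda,\mu)$ is non-empty, $\lambda$ is a constituent of $s_\mu^p$, and we may set
$$\iota(t,x)=[\,t,u_1,u_1,u_2,u_2,\dots,u_h,u_h\,]_\lambda .$$

\emph{Case 2: $\delta(\mu)\le T$.} Then $\mu$ is basic, so $t=(\mu,i)$ is a leaf. A standard tableau is determined by its entries outside the first row,  and also by its entries outside the first column. Hence $i\le\chi^\mu(1)<2^{pkT}$. Let $y$ be the string consisting of
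\begin{itemize}
\item one bit, recording whether $\mu_1\ge\mu_1'$;
\item parts $2,\dots,T+1$ of $\mu$ (if $\mu_1\geq\mu_1'$) or of $\mu'$ (otherwise), in $pk$ bits each;
\item the integer $i$, in $pk$ bits;
\item the code of $x$.
\end{itemize}
This string determines $t$ and $x$. Since $w(\mu)\le T$, its length is at most
$$1+2pkT+24p^2T+48p^3M^2k\le30p^2kT\le k^2M^5<\delta(\lambda)/M\le c(\lambda).$$
We set $\iota(t,x)=\Phi^0_\lambda(y)$.

\begin{lem}\label{lem:iota}
The map $\iota$ is an efficient injection, and its image contains no safe tree.
\end{lem}

\begin{proof}
The trees produced in Case 1 are not separated, as $\mu$ is proper. Those produced in Case 2 are separated and have colour $0$. So the two cases have disjoint images, and neither contains a safe tree.

In Case 1, $t$ is the only branch which occurs an odd number of times. Rotating it to the front recovers $u_1,\dots,u_h$, and inverting $\Phi_\mu$ recovers the code of $x$. In Case 2 we recover $y$ by inverting $\Phi^0_\lambda$. This proves injectivity. To test whether a given branched tree lies in the image, we attempt the appropriate recovery, check that the result is a pair $(t,x)$ with $x\in X^-(\lambda,\sh(t))$, and compare $\iota(t,x)$ with the given tree. All these steps take polynomial time, by Theorem~\ref{thm:LR}, Lemma~\ref{lem:basic} and Propositions~\ref{prop:code} and~\ref{prop:store}.
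\end{proof}

\begin{defn}\label{def:adm}
\emph{Admissible} trees are defined by induction on the level. Every leaf is admissible. A folded tree $(\lambda,t,x)$ is admissible if $t$ is admissible. A branched tree is admissible if all its branches are admissible and it does not lie in the image of $\iota$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
By Lemma~\ref{lem:iota} and induction on the level, every safe tree is admissible.

We prove the first statement by induction on $k$. It holds by definition when $\lambda$ is basic, and this includes the case $k=0$. Suppose that $\lambda$ is not basic. By the inductive hypothesis, Lemma~\ref{lem:rec} applies to the set $\mathcal T$ of admissible trees of level $k-1$. Together with Lemma~\ref{lem:signed}, it gives
$$f(\lambda)=|B|+|Y^+|-|Y^-|.$$
Here $B$ is the set of branched trees of shape $\lambda$ with all branches in $\mathcal T$, and $Y^\pm$ is the set of pairs $(t,x)$ with $t\in\mathcal T$ and $x\in X^\pm(\lambda,\sh(t))$.

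We claim that $\iota(t,x)\in B$ if and only if $t\in\mathcal T$. In Case 1 this holds because $t$ is a branch and all the other branches are safe. In Case 2 both conditions are true, because $t$ is a leaf and all the branches are safe. Hence the admissible branched trees of shape $\lambda$ are the elements of $B\smallsetminus\iota(Y^-)$, and there are $|B|-|Y^-|$ of them. There are $|Y^+|$ admissible folded trees of shape $\lambda$, so the total is $f(\lambda)$.

Finally, let $n=p^k$. Unwinding Definition~\ref{def:tree}, a tree of level $k$ involves at most $1+p+\dots+p^k<2n$ trees. Each of these contributes a partition together with an integer at most $n!$, a filling, or a pair $(\sigma,\xi)$. So the tree has polynomial size. To check admissibility we test the conditions of Definitions~\ref{def:tree} and~\ref{def:adm} once for each of these trees. Each test takes time $n^{O(1)}$, by Theorem~\ref{thm:LR} and Lemmas~\ref{lem:basic} and~\ref{lem:iota}.
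\end{proof}

\section{The proof of Proposition~\ref{prop:store}}\label{sec:store}

The plan is to break $\mu$ into partitions of $M$ with large multiplicities, and to store the string in the labels of the corresponding leaves. Branches are only remembered up to rotation, and the colours will allow us to find these leaves again. We begin with two lower bounds for $f$.

\begin{lem}\label{lem:proper}
Let $k\ge6$ and let $\lambda\vdash p^k$ be proper. Then $f(\lambda)\ge\lfloor k/2\rfloor\frac{p-1}2-1$.
\end{lem}

\begin{proof}
Suppose first that $i\ge3$, that $\mu\vdash p^i$ satisfies $f(\mu)\ge2$, and that $\rho\vdash p^{i+1}$ contains $\mu$. We claim that $f(\rho)\ge f(\mu)$. Choose $\nu$ such that $\rho$ is a constituent of $s_\mu s_\nu$. The number $|\nu|=(p-1)p^i$ exceeds $10$ and is not a power of $p$. By \cite[Theorem A]{GL1}, $f$ is positive on every partition of such a number, so $\nu$ is a constituent of $F_i^{p-1}$. Thus $\rho$ is a constituent of $s_\mu s_{\mu^2}\cdots s_{\mu^p}$, for some partitions $\mu^2,\dots,\mu^p$ of $p^i$ on which $f$ is positive. The claim follows from \eqref{eq:lower}, since $(a^p-a)/p\ge a$ for all $a\ge2$.

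Now let $j=\lfloor k/2\rfloor$ and $m=p^j$. We may assume that $\lambda_1\ge\lambda_1'$. Then $\lambda_1\ge m$, and so $\lambda$ contains $(m-2,2)$ or $(m-2,1,1)$. The group $P_m$ is transitive on $m$ points. It has $j(p-1)$ orbits on ordered pairs of distinct points and, having odd order, half as many on unordered pairs. Young's rule gives
$$f((m-1,1))=0,\qquad f((m-2,2))=j\tfrac{p-1}2-1,\qquad f((m-2,1,1))=j\tfrac{p-1}2.$$
The last two values are at least $2$. We conclude by applying the claim along a chain of partitions of sizes $p^j,p^{j+1},\dots,p^k$ ending at $\lambda$.
\end{proof}

Set $H=\lceil144M\lg p\rceil$.

\begin{lem}\label{lem:rich}
In time $M^{O(1)}$ one can find a proper partition $\pi^*$ of $M$ such that $f(\pi^*)\ge(2p+1)2^{H+1}$.
\end{lem}

\begin{proof}
For $|\nu|\le M$ let $g(\nu)=\langle F_{300},s_\nu s_1^{M-|\nu|}\rangle$. This can be computed in the ring $A_M$ of Section~\ref{sec:det}, which has dimension at most $(M+1)^{301}$. Since $|P_M|=p^{(M-1)/(p-1)}\le2^M$, we have
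$$g(\emptyset)=M!/|P_M|\ge(M/2\mathrm e)^M.$$
If $|\nu|<M$, then $g(\nu)$ is the sum of the values of $g$ on the partitions obtained by adding a node to $\nu$. There are at most $2\sqrt M$ of these. Starting from $\emptyset$, add nodes one at a time, always maximising $g$. We reach a partition $\pi^*\vdash M$ with
$$f(\pi^*)=g(\pi^*)\ge(\sqrt M/4\mathrm e)^M\ge p^{147M}\ge(2p+1)2^{H+1}.$$
It is proper, because $f$ is at most $1$ on the other partitions of $M$.
\end{proof}

\begin{lem}\label{lem:squares}
Let $\rho$ be a partition, let $q$ be the number of pairs $(i,j)$ such that $(2Mi,2Mj)$ is a node of $\rho$, and let $N=2Mq$. Then $N\ge w(\rho)/2M$, and $\rho$ is a constituent of $s_{\pi^*}^Ns_1^{|\rho|-NM}$.
\end{lem}

\begin{proof}
Tile the quadrant by squares of side $2M$. Exactly $q$ of them lie inside $\rho$. If a square contains a node counted by $w(\rho)$, then its north-west neighbour lies inside $\rho$. Hence $w(\rho)\le4M^2q$.

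Build $\rho$ one node at a time as follows. Take the $q$ squares row by row, fill each of them one antidiagonal at a time, and then add the remaining nodes. Every square has at least $2M$ antidiagonals of length at least $M$. So our sequence of nodes contains $N$ disjoint runs, each consisting of $M$ consecutive nodes in distinct rows and distinct columns. The skew Schur function of such a run is $s_1^M$, which has $\pi^*$ as a constituent. The statement follows.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $\mu\vdash p^k$ with $\delta(\mu)>M$. In polynomial time one can find a word $z$ with $\sh(z)=\mu$ which has the following properties, when it is cut into consecutive blocks of length $M$.
\begin{itemize}
\item[(i)] The blocks whose shapes are not proper are consecutive. Together they form a word which is weakly increasing or strictly decreasing.
\item[(ii)] At least $\delta(\mu)/M$ blocks have proper shape, including the first and the last.
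\item[(iii)] At least $(w(\mu)-M)/2M$ blocks have shape $\pi^*$.
\end{itemize}
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:word}(ii) repeatedly. Choose a proper partition $\pi^0\vdash M-1$ contained in $\mu$, and find $\rho$ such that $\mu$ is a constituent of $s_{\pi^0}s_\rho$. Then $\rho$ is obtained by removing $M-1$ nodes from $\mu$, so $w(\rho)\ge w(\mu)-M$. With $N$ as in Lemma~\ref{lem:squares}, find $\nu^0$ such that $\rho$ is a constituent of $s_{\pi^*}^Ns_{\nu^0}$. Note that $|\nu^0|\equiv1\pmod M$.

Suppose that $\nu^{i-1}$ is proper and that $|\nu^{i-1}|\equiv1\pmod M$. Then $|\nu^{i-1}|>M$, so $\nu^{i-1}$ contains a proper partition $\pi^i\vdash M$. Find $\nu^i$ such that $\nu^{i-1}$ is a constituent of $s_{\pi^i}s_{\nu^i}$. This process ends at a non-empty partition $\nu^j$ of depth at most $1$. Removing a suitable node from $\nu^j$ leaves a single row or column $\eta$, possibly empty, whose size is divisible by $M$. Altogether, $\mu$ is a constituent of
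$$s_{\pi^*}^N\cdot s_{\pi^1}\cdots s_{\pi^j}\cdot s_\eta\cdot s_{\pi^0}s_1 .$$
Let $z$ be the word given by Lemma~\ref{lem:word}(i) for this product, with the factors in this order.

The first $N+j$ blocks of $z$ have proper shape, and so does the last, whose shape contains $\pi^0$. The other blocks form a word of shape $\eta$. This proves (i) and (iii). Since $\mu$ contains $\eta$, we have $M<\delta(\mu)\le p^k-|\eta|=(N+j+1)M$. In particular $N+j\ge1$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:store}]
Every choice below, and in the preceding lemmas, is made by a fixed deterministic rule.

Let $z$ be the word of Lemma~\ref{lem:blocks}. For $300\le i\le k$, cut $z$ into consecutive factors of length $p^i$, and call all these factors \emph{segments}. A segment which is not a block is the concatenation of $p$ segments, its \emph{children}, and its shape is a constituent of the product of their Schur functions. We call a segment proper or basic if its shape is so. All blocks are basic. A segment containing a proper block is proper. By Lemma~\ref{lem:blocks}(i), the shape of any other segment is a single row or column, on which $f$ takes the value $1$.

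Give capacity $H+1$ to each block of shape $\pi^*$, capacity $1$ to each other proper block, and capacity $0$ to the remaining blocks. Let $c(v)$ be the total capacity of the blocks in the segment $v$, and set $c(\mu)=c(z)$. The required lower bound on $c(\mu)$ follows from Lemma~\ref{lem:blocks}(ii) and (iii).

\smallskip
\emph{Step 1: every proper segment $v$ satisfies}
\begin{equation}\label{eq:cap}
f(\sh(v))\ge(2p+1)2^{c(v)}.
\end{equation}
For blocks this follows from Lemmas~\ref{lem:proper} and~\ref{lem:rich}, as $75(p-1)-1\ge2(2p+1)$. Any longer proper segment $v$ has a proper child, and we use induction and \eqref{eq:lower}. If the shapes of the children are not all equal, then \eqref{eq:cap} is immediate. Otherwise the children are all proper. If $a$ is the value of $f$ on their common shape, then
$$f(\sh(v))\ge\frac{a^p-a}p\ge\frac{a^p}{2p}\ge\frac{(2p+1)^p}{2p}2^{c(v)}\ge(2p+1)2^{c(v)}.$$

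\emph{Step 2: prescribing colours.} Call a segment \emph{active} if it is $z$, or if it is a child of a non-basic active segment. The basic active segments partition $z$. We attach a colour $\gamma(v)\in\mathbb Z/(2p+1)$ to each proper active segment $v$. Put $\gamma(z)=1$ for part (i) and $\gamma(z)=0$ for part (ii). Whenever $v$ is active and not basic, we give its proper children \emph{distinct non-zero} colours with sum $\gamma(v)$.

To see that this is possible, let $j$ be the number of proper children, so that $1\le j\le p$. If $j=1$, then $v\ne z$ by Lemma~\ref{lem:blocks}(ii). Hence $\gamma(v)\ne0$, and the child receives the colour $\gamma(v)$. If $j\ge2$, choose any $j-2$ distinct non-zero colours. The last two must be $a$ and $S-a$, for a given $S$. We need $2a\ne S$, and we need both $a$ and $S-a$ to avoid a set of size $j-1$. This excludes at most $2j-1<2p+1$ values of $a$.

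\smallskip
\emph{Step 3: the injections.} Let $y\in\{0,1\}^{c(\mu)}$. Cut $y$ into consecutive pieces, one of length $c(v)$ for each basic active segment $v$, and read each piece as an integer $y_v$ with $0\le y_v<2^{c(v)}$. For every active segment $v$ we define a tree $t_v$ of shape $\sh(v)$.
\begin{itemize}
\item If $v$ is not proper, then $t_v$ is the leaf $(\sh(v),1)$.
\item If $v$ is proper and basic, then $t_v$ is the leaf $(\sh(v),\gamma(v)+(2p+1)y_v)$, where $\gamma(v)$ is represented in $\{1,\dots,2p\}$. This leaf exists by \eqref{eq:cap}.
\item If $v$ is not basic and has children $v_1,\dots,v_p$, then $t_v=[t_{v_1},\dots,t_{v_p}]_{\sh(v)}$.
\end{itemize}
By induction, $t_v$ has colour $\gamma(v)$ if $v$ is proper, and colour $0$ otherwise. So in the third case there is at least one branch of proper shape, and each such branch differs in colour from all the other branches. Hence $t_v$ is well defined and separated. It follows that every $t_v$ is safe, with the exception of $t_z$ in part (ii), which has colour $0$. We define $\Phi_\mu(y)$, respectively $\Phi^0_\mu(y)$, to be $t_z$.

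The segments, their capacities and their colours are computed from $\mu$ in polynomial time, and they do not depend on $y$. Given $t_v$ for a non-basic active $v$, and a proper child $v_i$ of $v$, we recognise $t_{v_i}$ as the unique branch of colour $\gamma(v_i)$. Descending in this way from $t_z$, we recover all the integers $y_v$, and hence $y$. To test whether an arbitrary tree is in the image, we attempt the same descent, rebuild $t_z$ from the resulting string, and compare. Thus both maps are efficient injections.
\end{proof}

\section{Proof of Theorem A}

It remains to treat the prime $2$ and to pass from prime powers to arbitrary $n$. When $p=2$, the function $\cC(s_\mu)$ is the symmetric square of $s_\mu$, and no cancellation is needed.

\begin{thm}[Carr\'e--Leclerc \cite{CL}]\label{thm:CL}
Let $p=2$. Then $b^\lambda_\mu$ is the number of Yamanouchi domino tableaux of shape $(2\mu_1,2\mu_1,2\mu_2,2\mu_2,\dots)$ and weight $\lambda$ in which the number of horizontal dominoes is divisible by $4$.
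\end{thm}

For $p=2$ we let $X^+(\lambda,\mu)$ be this set of domino tableaux, and we declare $(1)$ to be the only basic partition. We define trees by Definition~\ref{def:tree}, and call them all admissible. By Lemma~\ref{lem:rec}, Theorem~\ref{thm:CL} and induction on $k$, there are $f(\lambda)$ trees of shape $\lambda\vdash2^k$. The conditions on each filling and each domino tableau can be checked directly. So Theorem~\ref{thm:pp} also holds for $p=2$.

\begin{defn}\label{def:forest}
Let $p$ be any prime and let $\lambda\vdash n$. Write $n=p^{k_1}+\dots+p^{k_j}$, where $k_1\ge\dots\ge k_j$ and no exponent occurs more than $p-1$ times. An \emph{admissible forest} of shape $\lambda$ is a tuple $(t_1,\dots,t_j,L)$, where $t_i$ is an admissible tree of level $k_i$ for each $i$, and $L$ is a Littlewood--Richardson filling of $\sh(t_1)*\cdots*\sh(t_j)$ of type $\lambda$.
\end{defn}

\begin{proof}[Proof of Theorem A]
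We have $f(\lambda)=\langle F_{k_1}\cdots F_{k_j},s_\lambda\rangle$. By Theorem~\ref{thm:pp}, each $F_{k_i}$ is the sum of $s_{\sh(t)}$ over the admissible trees $t$ of level $k_i$. The Littlewood--Richardson rule now shows that $f(\lambda)$ counts the admissible forests of shape $\lambda$. A forest consists of at most $n$ trees and one filling with $n$ entries, so the bounds on its size and on the time needed to recognise it also follow from Theorem~\ref{thm:pp}.
\end{proof}

\begin{proof}[Proof of Corollary B]
The algebra $\mathcal H$ is the endomorphism algebra of the module affording $(\triv_{P_n})\up^{\fS_n}$. By Schur's lemma, it is the product of the full matrix algebras of degree $f(\lambda)$, over those $\lambda$ with $f(\lambda)\ne0$. So the first statement follows from Theorem A. Now let $p$ be odd and let $n=p^k$ with $k\ge6$. Then $f$ takes the value $1$ on the two partitions of depth $0$, and it vanishes on those of depth $1$ because $P_n$ is transitive. Lemma~\ref{lem:proper} applies to all the others, and its bound is at least $2$.
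\end{proof}

\begin{thebibliography}{CHPPW}

\bibitem[BR]{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, \emph{Adv. Math.} \textbf{64} (1987), 118--175.

\bibitem[Be]{Be} S. J. Berkowitz, On computing the determinant in small parallel time using a small number of processors, \emph{Inform. Process. Lett.} \textbf{18} (1984), 147--150.

\bibitem[Bu]{Bu} A. S. Buch, The saturation conjecture (after A. Knutson and T. Tao), with an appendix by W. Fulton, \emph{Enseign. Math.} \textbf{46} (2000), 43--60.

\bibitem[BI]{BI} P. B\"urgisser and C. Ikenmeyer, Deciding positivity of Littlewood--Richardson coefficients, \emph{SIAM J. Discrete Math.} \textbf{27} (2013), 1639--1681.

\bibitem[CL]{CL} C. Carr\'e and B. Leclerc, Splitting the square of a Schur function into its symmetric and antisymmetric parts, \emph{J. Algebraic Combin.} \textbf{4} (1995), 201--231.

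\bibitem[CHPPW]{CHPPW} M. Christandl, A. W. Harrow, G. Panova, P. M. Posta and M. Walter, Plethysm is in \#BQP, arXiv:2602.08441.

\bibitem[FFK]{FFK} S. Fenner, L. Fortnow and S. Kurtz, Gap-definable counting classes, \emph{J. Comput. System Sci.} \textbf{48} (1994), 116--148.

\bibitem[FI]{FI} N. Fischer and C. Ikenmeyer, The computational complexity of plethysm coefficients, \emph{Comput. Complexity} \textbf{29} (2020); arXiv:2002.00788.

\bibitem[F]{F} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[GL1]{GL1} E. Giannelli and S. Law, On permutation characters and Sylow $p$-subgroups of $\fS_n$, \emph{J. Algebra} \textbf{506} (2018), 409--428.

\bibitem[GL2]{GL2} E. Giannelli and S. Law, Sylow branching coefficients for symmetric groups, \emph{J. London Math. Soc.} \textbf{103} (2021), 697--728.

\bibitem[GL3]{GL3} E. Giannelli and S. Law, Sylow branching trees for symmetric groups, \emph{Trans. Amer. Math. Soc.} \textbf{378} (2025), 7733--7776.

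\bibitem[GV]{GV} E. Giannelli and G. Volpato, Sylow branching coefficients and hook partitions, \emph{Vietnam J. Math.} \textbf{52} (2024).

\bibitem[GuL]{GuL} B. Gustavsson and S. Law, Minimal numbers of linear constituents in Sylow restrictions for symmetric groups, arXiv:2505.17904.

\bibitem[IPP]{IPP} C. Ikenmeyer, I. Pak and G. Panova, Positivity of the symmetric group characters is as hard as the polynomial time hierarchy, \emph{Int. Math. Res. Not. IMRN} (2024).

\bibitem[KT]{KT} A. Knutson and T. Tao, The honeycomb model of $GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 1055--1090.

\bibitem[LO]{LO} S. Law and Y. Okitani, On plethysms and Sylow branching coefficients, \emph{Algebr. Comb.} \textbf{6} (2023), 321--357.

\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

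\bibitem[Pak]{Pak} I. Pak, What is a combinatorial interpretation?, in \emph{Open problems in algebraic combinatorics}, Proc. Sympos. Pure Math. \textbf{110}, Amer. Math. Soc., 2024.

\bibitem[St]{St} R. P. Stanley, Positivity problems and conjectures in algebraic combinatorics, in \emph{Mathematics: frontiers and perspectives}, Amer. Math. Soc., 2000, 295--319.

\bibitem[V]{V} L. Vanzi, Part bounds for the Sylow permutation characters of $S_n$, arXiv:2607.02433.

\end{thebibliography}

\end{document}
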